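\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\V{\mathbf{V}}

\begin{document}
\title{On asymptotically shortest multiple covering codes over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
We prove that linear multiple covering codes asymptotically attain the counting bound. Fix a covering radius $R\ge2$. Let the codimension be $r\ge3R(R+1)$, and let the multiplicity $\mu=o(q^{r/(R-1)})$ tend to infinity, however slowly. Then the shortest $q$-ary linear $(R,\mu)$ multiple covering of the farthest-off points has length $(1+o(1))(R!\,\mu q^r)^{1/R}/(q-1)$, uniformly in $q$ and $r$, and its $\mu$-density tends to $1$. The main step is a finite bound, valid for every $\mu$, on the covering density. This bound does not depend on the field. For $\mu=1$ it gives linear codes of covering density at most $R\ln R+R\ln\ln R+O(R)$ over every finite field and in every codimension $r\ge cR^2\ln R$.

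\section{Introduction}
Throughout, $q$ is a prime power, $\F_q$ is the field of order $q$, and $\PG(N,q)$ is the projective space of dimension $N$ over $\F_q$. An $[n,n-r,d]_qR$ code is an $\F_q$-linear code with length $n$, codimension $r$, minimum distance $d$, and covering radius $R$. If $d\ge3$, the columns of a parity check matrix form an $(R-1)$-saturating set in $\PG(r-1,q)$. For background see \cite{CHLL,DGMP,Denaux}.

Such a code is an $(R,\mu)$ multiple covering of the farthest-off points, or an $(R,\mu)$-MCF code, if each word at distance $R$ from it has at least $\mu$ nearest codewords \cite{BDGMP15,BDGMP16,CHLL}. There are $\binom nR(q-1)^R$ words of weight $R$ and $q^r$ cosets. So, as long as almost all cosets have weight $R$,
\begin{align}\label{eq1_count}
n\ge(1-o(1))\,\frac{(R!\,\mu q^r)^{1/R}}{q-1}\,.
\end{align}
Equivalently, the covering density is at least about $\mu$. The basic problem is how closely \eqref{eq1_count} can be approached.

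Bartoli, Davydov, Marcugini, and Pambianco \cite{BDMP} counted the planes through each point off the twisted cubic. They deduced that the associated code, which has $R=3$, $r=4$, and $\mu\approx q^2/6$, is an asymptotically optimal multiple covering: its $\mu$-density tends to $1$ as $q\to\infty$. This raises the question of which radii, codimensions, and multiplicities admit asymptotically optimal coverings.

The difficult case is that of a large field and a small multiplicity. Random point sets \cite{BST,BDGMP15,BDGMPplane} have to cover about $q^{r-1}$ points, and this costs a factor of order $\ln q$ in the density. For $R=2$, odd $r$, and fixed $\mu$, the bounds of \cite{BDGMPplane} contain this factor. So do the bounds of \cite{DMP23} for $\mu=1$ and $r\equiv1\pmod R$. Algebraic constructions avoid the logarithm if $R$ divides $r$ or if $\F_q$ has a suitable subfield \cite{DGMP,DMP19,Denaux}, but their density is at least exponential in $R$. Whether the length can always be made $O(Rq^{(r-R)/R})$ is stated as an open problem in \cite{Denaux}.

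More is known for a fixed alphabet. Krivelevich, Sudakov, and Vu \cite{KSV} found long nonlinear coverings of density $O(R\ln R)$, and Shapiro \cite{Shapiro} reduced this to $(1+o(1))R\ln R$. Very recently, density tending to $1$ has been reached by nonlinear codes and by binary linear codes; see \cite{Liu} and the references therein. In these results the alphabet is chosen first and the redundancy then grows. They do not apply to linear codes of a given codimension over large fields.

Here we show that \eqref{eq1_count} is asymptotically an equality for every $R$ and every $r\ge3R(R+1)$ as soon as $\mu\to\infty$, with no assumption on the field. The same holds for all $r>R$ if $q^{r/R}$ is an integer or if $\mu/\ln q\to\infty$. For bounded $\mu$ we obtain density $\mu+O(\sqrt{\mu L}+L)$, where $L=R\ln(R\mu)$. In particular, density $(1+o(1))R\ln R$ is attained by linear codes over all finite fields, from a codimension that depends on $R$ only.

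We first cover almost everything at random and then patch the remainder, as is done for nonlinear codes in \cite{CEK,KSV}. The random set lives in a small quotient space and is lifted by a form of Davydov's $q^m$-concatenating construction \cite{Dav90,DGMP}. The main point is the patch. The deficient vectors form a sparse cone in the quotient. One column of a representation can carry this cone while the other $R-1$ columns vanish on the quotient, and the saving pays for a better random covering of a second quotient. Then the two quotients exchange roles. In this way the process runs for as many rounds as the field requires, in a space of fixed dimension.

Section \ref{sec_prelim} collects definitions and a probabilistic tool, and Section \ref{sec_main} states the results. Elementary relations are proved in Section \ref{sec_useful}. Random sets are studied in Section \ref{sec_random}, and the main construction is given in Section \ref{sec_constr}. In Section \ref{sec_asympt} we derive the asymptotic formula for the length.

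\section{Preliminaries}\label{sec_prelim}
From now on $R\ge2$ and $\mu\ge1$ are integers.

\subsection{Multiple covering codes and point sets}
\begin{notation}
We write
\begin{align*}
&\#S&&\text{for the cardinality of a set }S;\\
&\PG(W)&&\text{for the set of points }\langle u\rangle,\ u\ne0,\text{ of a vector space }W;\\
&V_q(n,j)&&\text{for the volume }\textstyle\sum_{i=0}^j\binom ni(q-1)^i\text{ of a Hamming ball};\\
&\Phi(k,L)&&\text{for }k+\sqrt{2kL}+L;\\
&h(\lambda,k)&&\text{for }\lambda-k-k\ln(\lambda/k).
\end{align*}
A \emph{cone} is a nonempty set of vectors closed under multiplication by $\F_q$.
\end{notation}

\begin{definition}\cite{BDGMP15,BDGMP16,CHLL}
Let $C$ be an $[n,n-r,d]_qR$ code. Its \emph{covering density} is $D(C)=V_q(n,R)/q^r$. For a word $x$ at distance $R$ from $C$, let $f(x)$ be the number of codewords at distance $R$ from $x$. The code is an \emph{$(R,\mu)$-MCF code} if $f(x)\ge\mu$ for all such $x$. In this case its \emph{$\mu$-density} $\gamma_\mu(C)\ge1$ is the average of $f(x)/\mu$ over these words. The \emph{$\mu$-length function} $\ell_\mu(R,r,q)$ is the least length of a $q$-ary linear $(R,\mu)$-MCF code with codimension $r$ and $d\ge3$.
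\end{definition}

Thus $\ell_1$ is the usual length function of covering codes. A small $\mu$-density does not by itself make a code short. For example, the direct sum of $R$ equal long Hamming codes has $\gamma_1=1$, while its covering density is about $R^R/R!$. We therefore bound the length as well.

\begin{definition}
Let $\V=\F_q^r$, $S\subseteq\PG(\V)$, and $v\in\V$. A \emph{representation} of $v$ is a set of $R$ nonzero vectors with sum $v$ that define $R$ distinct points of $S$. The vector $v$ is \emph{short} if it lies in the span of at most $R-1$ points of $S$. We say that $S$ \emph{$\mu$-covers} $v$ if $v$ is short or has at least $\mu$ representations.
\end{definition}

If $S$ $\mu$-covers $v$, then so does every set containing $S$.

\subsection{Janson's inequality}
\begin{thm}\label{th2_janson}
\emph{\cite[Theorem 2.14]{JLR}} Select the elements of a finite set independently, not necessarily with equal probabilities. Let $\mathcal A$ be a family of subsets, let $I_A$ be the indicator of the event that all elements of $A$ are selected, and put
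\begin{align*}
X=\sum_{A\in\mathcal A}I_A,\qquad\lambda=\E X,\qquad\overline\Delta=\sum_{A\cap A'\ne\emptyset}\E(I_AI_{A'}).
\end{align*}
The last sum is over ordered pairs from $\mathcal A$, including those with $A=A'$. Then, for $0<k\le\lambda$,
\begin{align*}
\Pr(X\le k)\le\exp\left(-h(\lambda,k)\,\lambda/\overline\Delta\right).
\end{align*}
\end{thm}

\section{Main results}\label{sec_main}
Theorem \ref{th3_finite} and Corollary \ref{cor3} are proved in Section \ref{sec_constr}, and Theorem \ref{th3_asympt} in Section \ref{sec_asympt}.

\begin{thm}\label{th3_finite}
Let $q$ be any prime power and let $0<\varepsilon\le1$. Put
\begin{align*}
L=R\ln\frac{100R}{\varepsilon}\,,\qquad a=\left\lceil12\log_q\frac{3R\mu}{\varepsilon}\right\rceil.
\end{align*}
For every $r\ge R(R+1)(a+2)$ there is an $(R,\mu)$-MCF code $C$ with parameters $[n,n-r,d]_qR$, $d\ge3$, such that
\begin{align}\label{eq3_finite}
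\frac{(n+R)^R(q-1)^R}{R!\,q^r}\le(1+\varepsilon)\left(\mu+\sqrt{2\mu L}+L\right).
\end{align}
The right-hand side of \eqref{eq3_finite} is also an upper bound on $D(C)$ and on $\mu\gamma_\mu(C)$.
\end{thm}

For $q\ge(3R\mu/\varepsilon)^{12}$ the condition on the codimension is $r\ge3R(R+1)$.

\begin{corollary}\label{cor3}
There is an absolute constant $c$ such that the following holds for all prime powers $q$. The implied constants are absolute.
\begin{description}
\item[(i)] If $R\ge3$ and $r\ge cR^2\ln R$, then some $[n,n-r]_qR$ code has covering density at most $R\ln R+R\ln\ln R+O(R)$. Moreover,
\begin{align*}
\ell_1(R,r,q)=\left(1+O\Bigl(\frac{\ln R}{R}\Bigr)\right)\frac Re\cdot\frac{q^{r/R}}{q-1}\,.
\end{align*}
\item[(ii)] If $\mu\ge R\ln R$ and $r\ge cR^2\ln(R\mu)$, then there is a linear $(R,\mu)$-MCF code $C$ of codimension $r$ for which both $D(C)/\mu$ and $\gamma_\mu(C)$ are at most $1+O\bigl(\sqrt{R\ln(R\mu)/\mu}\,\bigr)$.
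\end{description}
\end{corollary}

\begin{thm}\label{th3_asympt}
Fix $R\ge2$. Consider a sequence of triples $(q,r,\mu)$ with $r\ge R+1$, $\mu\to\infty$, and $\mu=o(q^{r/(R-1)})$. Suppose that one of the following conditions holds along the sequence:
\begin{align*}
\textbf{\emph{(a)}}\ r\ge3R(R+1);\qquad\textbf{\emph{(b)}}\ q^{r/R}\text{ is an integer};\qquad\textbf{\emph{(c)}}\ \mu/\ln q\to\infty.
\end{align*}
Then
\begin{align}\label{eq3_asympt}
\ell_\mu(R,r,q)=(1+o(1))\,\frac{(R!\,\mu q^r)^{1/R}}{q-1}\,,
\end{align}
and the $\mu$-density of the shortest $(R,\mu)$-MCF codes tends to $1$.
\end{thm}

The assumption $\mu=o(q^{r/(R-1)})$ ensures that, at the length \eqref{eq3_asympt}, almost all cosets have weight $R$. For $R=3$ and $r=4$ it reads $\mu=o(q^2)$, so our range stops just below the multiplicity of the twisted cubic.

\section{Some useful relations}\label{sec_useful}
Since $\sum_{i\le j}\binom ni\le\binom{n+j}{j}$, we have
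\begin{align}\label{eq4_ball}
V_q(n,j)\le\frac{(n+j)^j(q-1)^j}{j!}\,.
\end{align}

\begin{lem}\label{lem4_code}
Let $V_q(n,R-1)<q^r$.
\begin{description}
\item[(i)] If an $n$-set $S\subseteq\PG(\V)$ $\mu$-covers every vector of $\V$, then its points are the columns of a parity check matrix of an $(R,\mu)$-MCF code with codimension $r$ and $d\ge3$.
\item[(ii)] Every linear $(R,\mu)$-MCF code $C$ of length $n$ and codimension $r$ satisfies
\begin{align}\label{eq4_gamma}
1\le\gamma_\mu(C)\le\frac{\binom nR(q-1)^R}{\mu\left(q^r-V_q(n,R-1)\right)}\,.
\end{align}
\end{description}
\end{lem}
\begin{proof}
(i) The set $S$ spans $\V$. The representations of $v$ correspond to the words of weight $R$ with syndrome $v$, and the short vectors are the syndromes of the cosets of weight less than $R$. At most $V_q(n,R-1)$ vectors are short, so the covering radius is exactly $R$.

(ii) At least $q^r-V_q(n,R-1)$ cosets have weight $R$. Together they contain at most $\binom nR(q-1)^R$ words of weight $R$.
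\end{proof}

\begin{lem}\label{lem4_Phi}
If $k,L>0$ and $\lambda\ge\Phi(k,L)$, then $h(\lambda,k)\ge L$.
\end{lem}
\begin{proof}
The function $h(\lambda,k)$ increases in $\lambda$ for $\lambda\ge k$, so let $\lambda=\Phi(k,L)$. With $s=\sqrt{2L/k}$ we have $\lambda/k=1+s+s^2/2\le e^s$. Hence $h(\lambda,k)\ge k(s+s^2/2)-ks=L$.
\end{proof}

Note also that $\Phi$ increases in both arguments, is homogeneous of degree one, and satisfies $\Phi(k,L)\le2(k+L)$.

Let $E=\F_{q^t}$. For $s\ge1$ and $\tau\in E$ consider the $t$-dimensional $\F_q$-subspace
\begin{align*}
E_s(\tau)=\{(x,x\tau,\ldots,x\tau^{s-1}):x\in E\}\subseteq E^s.
\end{align*}
By the Vandermonde determinant,
\begin{align}\label{eq4_vand}
E^s=E_s(\tau_1)\oplus\cdots\oplus E_s(\tau_s)\quad\text{for distinct }\tau_1,\ldots,\tau_s\in E.
\end{align}

\begin{lem}\label{lem4_last}
Let $W$ be a vector space over $\F_q$, let $U\subseteq W$ be a cone, and let $q^t\ge\mu+R$. Then some set of at most $(\#U+\mu+R-2)q^t/(q-1)$ points of $\PG(W\oplus E^R)$ $\mu$-covers every vector of $U+E^R$.
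\end{lem}
\begin{proof}
Put $m=\mu+R-2$ and choose distinct $\tau_0,\ldots,\tau_m\in E$. Take all points of the cones $U+E_R(\tau_0)$ and $E_R(\tau_i)$, $1\le i\le m$. Let $v\in u+E^R$ with $u\in U$. By \eqref{eq4_vand}, each $(R-1)$-subset $I$ of $\{1,\ldots,m\}$ gives a decomposition
\begin{align*}
v=(u+x_0)+\sum_{i\in I}x_i,\qquad x_i\in E_R(\tau_i).
\end{align*}
If a summand vanishes for some $I$, then $v$ is short. Otherwise these decompositions are $\binom m{R-1}\ge\mu$ distinct representations.
\end{proof}

\begin{definition}
Let $u$ be a nonzero vector of a space $W$. A \emph{$u$-simplex} is a set of $R$ independent points $\langle b_1\rangle,\ldots,\langle b_R\rangle$ of $\PG(W)$ such that $u=c_1b_1+\cdots+c_Rb_R$ with all $c_i\ne0$.
\end{definition}

Proportional vectors have the same simplices.

\begin{lem}\label{lem4_simplex}
Let $\dim W=w>R$ and $0\ne u\in W$.
\begin{description}
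\item[(i)] The number of ordered $u$-simplices lies between $(1-q^{R-w})q^{w(R-1)}$ and $q^{w(R-1)}$.
\item[(ii)] Let $1\le j\le R-1$. At most $(q-1)^jq^{w(R-j-1)}$ ordered $u$-simplices have $j$ given points in $j$ given positions.
\end{description}
\end{lem}
\begin{proof}
Ordered $u$-simplices correspond bijectively to $R$-tuples of independent vectors with sum $u$. The group $GL(W)$ is transitive on nonzero vectors, so there are $\prod_{i=1}^{R-1}(q^w-q^i)$ such tuples. As $\sum_{i=1}^{R-1}q^i<q^R$, this gives (i). For (ii), each given point leaves $q-1$ choices for its vector, and any $R-1$ vectors of the tuple determine the last one.
\end{proof}

\section{The number of simplices in a random point set}\label{sec_random}
In this section $\dim W=w>R$ and
\begin{align}\label{eq5_Z}
Z=\frac{q^{w/R}}{q-1}\,.
\end{align}
A \emph{random set of intensity $M$} contains each point of $\PG(W)$ independently with probability $M(q-1)/q^w$. The intensity is \emph{admissible} if this probability is at most $1$; this is so whenever $M\le Z^R$. The expected size of the set is less than $M$. We use two models.

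\begin{description}
\item[Model I.] The set $B$ has intensity $M$. For $u\ne0$, let $X(u)$ be the number of $u$-simplices contained in $B$. Put
\begin{align*}
K=\frac{M^R}{R!\,Z^R}\,.
\end{align*}
\item[Model II.] The sets $B$ and $B'$ are independent and have intensities $M\le M'$. For $u\ne0$, let $X(u)$ be the number of \emph{marked $u$-simplices}, that is, pairs $(T,P)$ where $T$ is a $u$-simplex, $P\in T\cap B'$, and $T\setminus\{P\}\subseteq B$. Put
\begin{align*}
K=\frac{M'M^{R-1}}{(R-1)!\,Z^R}\,.
\end{align*}
\end{description}

\begin{proposition}\label{prop5_tail}
In either model, let the intensities be admissible and let $M\ge R^2$. Then $\lambda=\E X(u)$ satisfies $(1-q^{R-w})K\le\lambda\le K$, and for $0<k\le\lambda$,
\begin{align}\label{eq5_tail}
\Pr(X(u)\le k)\le\exp\left(-\frac{h(\lambda,k)}{1+2R^2K/M}\right).
\end{align}
\end{proposition}
\begin{proof}
The bounds on $\lambda$ follow from Lemma \ref{lem4_simplex}(i). We apply Theorem \ref{th2_janson}. In Model I the ground set is $\PG(W)$. In Model II it consists of two copies of $\PG(W)$, one for $B$ and one for $B'$. In both models $X(u)$ counts the selected members of a family $\mathcal A$ of $R$-subsets.

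Fix $A\in\mathcal A$ and $I\subset A$ with $\#I=j$, $1\le j\le R-1$. Let $\sigma(I)$ be the sum, over all $A'\in\mathcal A$ containing $I$, of the probability that $A'\setminus I$ is selected. In Model I, with $p=M(q-1)/q^w$, Lemma \ref{lem4_simplex}(ii) gives
\begin{align*}
\sigma(I)\le\frac{(q-1)^jq^{w(R-j-1)}p^{R-j}}{(R-j)!}=\frac{R!}{(R-j)!}\cdot\frac{K}{M^j}\le K\left(\frac RM\right)^j.
\end{align*}
In Model II, let $i$ elements of $I$ lie in the copy used for $B$. Placing the marked point first, we obtain in the same way
\begin{align*}
\sigma(I)\le\frac{(R-1)!}{(R-1-i)!}\cdot\frac{K}{M^i(M')^{j-i}}\le K\left(\frac RM\right)^j.
\end{align*}
Summing over $I$ and then over $A$, we get
\begin{align*}
\overline\Delta\le\lambda\left(1+K\left(\Bigl(1+\frac RM\Bigr)^R-1\right)\right)\le\lambda\left(1+\frac{2R^2K}{M}\right),
\end{align*}
because $e^x-1\le2x$ for $0\le x\le1$.
\end{proof}

\begin{corollary}\label{cor5_cone}
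Let $0<\eta\le1$, $k\ge1$, and $L>0$. In either model, suppose that
\begin{align}\label{eq5_cond}
q^{R-w}\le\frac\eta2\,,\qquad K\ge(1+\eta)^2\Phi(k,L),\qquad M\ge\frac{2R^2K}{\eta}\,.
\end{align}
Then the intensities are admissible, and the cone $U=\{0\}\cup\{u\ne0:X(u)\le k\}$ satisfies
\begin{align*}
\E\,\#U\le1+e^{-L}q^w.
\end{align*}
\end{corollary}
\begin{proof}
We have $K\ge1$ and $M^{R-1}\ge(2R^2K)^{R-1}\ge R!\,K$. By the definition of $K$, this gives $M\le Z^R$ in Model I and $M\le M'\le Z^R$ in Model II.

Since $(1-\eta/2)(1+\eta)\ge1$, we have $\lambda\ge(1+\eta)\Phi(k,L)\ge\Phi(k,(1+\eta)L)$. By Lemma \ref{lem4_Phi}, $h(\lambda,k)\ge(1+\eta)L$. The denominator in \eqref{eq5_tail} is at most $1+\eta$. So each nonzero vector lies in $U$ with probability at most $e^{-L}$.
\end{proof}

\section{Lifting and patching. Proof of the finite bound}\label{sec_constr}
Let $r=w+Rt$ with $t\ge w>R$, and let $E=\F_{q^t}$. We write
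\begin{align*}
\V=W\oplus W'\oplus Y,\qquad\dim W=\dim W'=w,\qquad\dim Y=Rt-w,
\end{align*}
and denote by $\pi$ and $\pi'$ the projections onto $W$ and $W'$. Each point of $\PG(W)$ or $\PG(W')$ is identified with a fixed vector $b$ spanning it. As $t\ge w$, we can give the points of each of these two spaces distinct labels $\tau_b\in E$.

The first lemma is a version of the $q^m$-concatenating construction \cite{Dav90,DGMP}.

\begin{lem}\label{lem6_lift}
For every $B\subseteq\PG(W)$ there is a set $S\subseteq\PG(\V)$ of size $\#B\cdot q^t$ with the following property. If $\pi(v)\ne0$ and $B$ contains at least $\mu$ $\pi(v)$-simplices, then $S$ $\mu$-covers $v$.
\end{lem}
\begin{proof}
Identify $W'\oplus Y$ with $E^R$ and put
\begin{align*}
S=\{\langle b+x\rangle:b\in B,\ x\in E_R(\tau_b)\}.
\end{align*}
Let $\{b_1,\ldots,b_R\}\subseteq B$ be a $\pi(v)$-simplex, with $\pi(v)=\sum c_ib_i$. By \eqref{eq4_vand}, $v-\pi(v)=\sum x_i$ with $x_i\in E_R(\tau_{b_i})$. The vectors $c_i(b_i+c_i^{-1}x_i)$ form a representation of $v$. Applying $\pi$ recovers the simplex, so distinct simplices give distinct representations.
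\end{proof}

The second lemma is the patch. The points of $B'$ enter its size with the weight $\#U/q^w$, so $B'$ may be very large when $U$ is sparse.

\begin{lem}\label{lem6_patch}
Let $U\subseteq W$ be a cone and let $B,B'\subseteq\PG(W')$. There is a set $S\subseteq\PG(\V)$ with
\begin{align*}
\#S\le\left(\frac{\#U}{q^w}\,\#B'+\#B\right)q^t
\end{align*}
that has the following property. If $\pi(v)\in U$, $\pi'(v)\ne0$, and $B,B'$ give at least $R\mu$ marked $\pi'(v)$-simplices, then $S$ $\mu$-covers $v$.
\end{lem}
\begin{proof}
Write $Y=Y_0\oplus E^{R-1}$ with $\dim Y_0=t-w$, and put
\begin{align*}
S=\{\langle u+b+y\rangle:u\in U,\,b\in B',\,y\in Y_0\}\cup\{\langle b+x\rangle:b\in B,\,x\in E_{R-1}(\tau_b)\}.
\end{align*}
The bound on $\#S$ is clear. Consider a marked simplex with $b_1\in B'$, $b_2,\ldots,b_R\in B$, and $\pi'(v)=\sum c_ib_i$. By \eqref{eq4_vand}, the $Y$-component of $v$ equals $y+x_2+\cdots+x_R$, where $y\in Y_0$ and $x_i\in E_{R-1}(\tau_{b_i})$. Then
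\begin{align*}
v=c_1\left(c_1^{-1}\pi(v)+b_1+c_1^{-1}y\right)+\sum_{i=2}^Rc_i\left(b_i+c_i^{-1}x_i\right).
\end{align*}
This is a representation, since $U$ is a cone. Applying $\pi'$ recovers the simplex, and a simplex can be marked in at most $R$ ways. So $v$ has at least $\mu$ representations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3_finite}]
\textbf{(1) Parameters.} Choose $w\equiv r\pmod R$ with $R(a+1)\le w<R(a+2)$. Then $t=(r-w)/R\ge w$. Let $Z$ be as in \eqref{eq5_Z}, and put
\begin{align*}
\eta=\frac\varepsilon8\,,\qquad K=(1+\eta)^2\Phi(\mu,L),\qquad M=(R!\,K)^{1/R}Z,\qquad z=q^{w/R-1}.
\end{align*}
We have $z\ge q^a\ge(3R\mu/\varepsilon)^{12}\ge6^{12}$. In particular, $\ln^2z\le\sqrt z$ and $q^{R-w}=z^{-R}\le\eta/2$. From $L\le3R^2/\varepsilon$ we get $K\le10\mu R^2/\varepsilon$, whence
\begin{align*}
\frac{8R^4K}{\eta}\le\frac{640R^6\mu}{\varepsilon^2}\le\left(\frac{3R\mu}{\varepsilon}\right)^6\le\sqrt z.
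\end{align*}
Therefore
\begin{align}\label{eq6_M}
M\ge z\ge\frac{8R^4K\ln^2z}{\eta}\,.
\end{align}

For $j\ge0$ put
\begin{align*}
L_j=2^jL,\qquad M_j=\frac{\eta M}{2^{j+2}R}\,,\qquad M_j'=2^{j+2}\left(\frac M{M_j}\right)^RM_j.
\end{align*}
Let $J$ be the least index with $L_J\ge w\ln q$. As $z\ge q$, we have $w\ln q=R\ln(qz)\le2R\ln z$. Also $L\ge4R$. Thus
\begin{align}\label{eq6_j}
2^j\le\tfrac12\ln z\quad\text{for }j<J.
\end{align}
Finally, let $(W_j,\pi_j)$ be $(W,\pi)$ for even $j$ and $(W',\pi')$ for odd $j$.

\smallskip
\textbf{(2) The main part.} Take Model I in $W_0$ with intensity $M$. By \eqref{eq6_M}, Corollary \ref{cor5_cone} applies with $k=\mu$. It gives a random cone $U_0\subseteq W_0$ with $\E\,\#U_0\le1+e^{-L_0}q^w$. By Lemma \ref{lem6_lift} there is a set $S_0$, with $\E\,\#S_0\le Mq^t$, that $\mu$-covers all $v$ with $\pi_0(v)\notin U_0$.

\smallskip
\textbf{(3) The patches.} For $j=0,\ldots,J-1$, take Model II in $W_{j+1}$ with intensities $M_j\le M_j'$, independently of all other choices. The parameter $K$ of this model is
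\begin{align*}
K_j=\frac{M_j'M_j^{R-1}}{(R-1)!\,Z^R}=2^{j+2}RK\ge4\,\Phi(2^jR\mu,2^jRL)\ge4\,\Phi(R\mu,L_{j+1}).
\end{align*}
By \eqref{eq6_M} and \eqref{eq6_j},
\begin{align*}
\frac{2R^2K_j}{M_j}=\frac{32\cdot4^jR^4K}{\eta M}\le\frac{8R^4K\ln^2z}{\eta M}\le1.
\end{align*}
So \eqref{eq5_cond} holds with $1$, $R\mu$, and $L_{j+1}$ in place of $\eta$, $k$, and $L$. Corollary \ref{cor5_cone} gives a random cone $U_{j+1}\subseteq W_{j+1}$ with
\begin{align*}
\E\,\#U_{j+1}\le1+e^{-L_{j+1}}q^w.
\end{align*}
Apply Lemma \ref{lem6_patch} to the cone $U_j$, exchanging $W$ and $W'$ if $j$ is odd. We obtain a set $S_{j+1}$ that $\mu$-covers all $v$ with $\pi_j(v)\in U_j$ and $\pi_{j+1}(v)\notin U_{j+1}$.

As $j<J$, we have $\E\,\#U_j\le2e^{-L_j}q^w$. The cone $U_j$ is independent of the two random sets used for $S_{j+1}$, and so
\begin{align*}
\E\,\#S_{j+1}\le\left(2e^{-L_j}M_j'+M_j\right)q^t.
\end{align*}
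Now $e^L\ge8(32R/\varepsilon)^R$, $e^L\ge2^{R+1}$, and $2^j\ge j+1$. Hence
\begin{align*}
\frac{2M_j'}{M_j}=8\left(\frac{32R}{\varepsilon}\right)^R2^{j(R+1)}\le e^{(j+1)L}\le e^{L_j}.
\end{align*}
It follows that $\E\,\#S_{j+1}\le2M_jq^t$. The expected total size of $S_1,\ldots,S_J$ is therefore at most $\eta Mq^t/R$.

\smallskip
\textbf{(4) The last cone.} We have $\E\,\#U_J\le2$ and $q^t\ge z\ge\mu+R$. Identify the kernel of $\pi_J$ with $E^R$. By Lemma \ref{lem4_last} there is a set $S_*$, with $\E\,\#S_*\le(\mu+R)q^t$, that $\mu$-covers all $v$ with $\pi_J(v)\in U_J$.

For every outcome of the random choices, $S=S_0\cup\cdots\cup S_J\cup S_*$ $\mu$-covers every $v\in\V$. Indeed, if $\pi_j(v)\in U_j$ for all $j\le J$, then $S_*$ does so. Otherwise $S_j$ does, where $j$ is the least index with $\pi_j(v)\notin U_j$.

\smallskip
\textbf{(5) The size.} By \eqref{eq6_M}, $\mu+2R\le\eta M/R$. So, for some outcome, $n=\#S$ satisfies
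\begin{align*}
n+R\le N,\quad\text{where }N=\left(1+\frac{2\eta}R\right)Mq^t.
\end{align*}
By the definitions of $M$ and $K$,
\begin{align}\label{eq6_N}
\frac{N^R(q-1)^R}{R!\,q^r}\le e^{2\eta}K\le e^{4\eta}\Phi(\mu,L).
\end{align}
From \eqref{eq4_ball}, \eqref{eq6_M}, and \eqref{eq6_N} we obtain
\begin{align*}
V_q(n,R-1)\le\frac{R}{M}\,e^{2\eta}Kq^r\le\frac\eta2\,q^r.
\end{align*}
By Lemma \ref{lem4_code}, $S$ defines an $(R,\mu)$-MCF code $C$ with $d\ge3$, and
\begin{align*}
\mu\gamma_\mu(C)\le\frac{e^{4\eta}\Phi(\mu,L)}{1-\eta/2}\le e^{5\eta}\Phi(\mu,L).
\end{align*}
Since $e^{5\eta}=e^{5\varepsilon/8}\le1+\varepsilon$, this proves the bound on $\gamma_\mu(C)$. Inequality \eqref{eq3_finite} follows from \eqref{eq6_N}, and the bound on $D(C)$ then follows from \eqref{eq4_ball}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
(i) Take $\mu=1$ and $\varepsilon=1/\ln R$ in Theorem \ref{th3_finite}. Then $a=O(\ln R)$ for all $q$, and the right-hand side of \eqref{eq3_finite} is $R\ln R+R\ln\ln R+O(R)$. Taking $R$-th roots and using Stirling's formula gives the upper bound on $\ell_1(R,r,q)$. The lower bound follows from $V_q(n,R)\ge q^r$ and \eqref{eq4_ball}.

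(ii) Take $\varepsilon=\mu^{-1/2}$. Then $a=O(\ln(R\mu))$ and $L=O(R\ln(R\mu))=O(\mu)$.
\end{proof}

\section{The $\mu$-length function and asymptotically optimal multiple coverings}\label{sec_asympt}
In this section $R$ is fixed and $(q,r,\mu)$ runs through a sequence with $r\ge R+1$, $\mu\to\infty$, and $\mu=o(q^{r/(R-1)})$. In particular, $q^r\to\infty$. Put
\begin{align*}
n_0=\frac{(R!\,\mu q^r)^{1/R}}{q-1}\,.
\end{align*}
We call the sequence \emph{good} if, for every fixed $\varepsilon>0$, all but finitely many of its terms admit a set of at most $(1+\varepsilon)n_0$ points that $\mu$-covers every vector of $\V$.

\begin{lem}\label{lem7_large}
If $\mu/(r\ln q)\to\infty$, then the sequence is good.
\end{lem}
\begin{proof}
Take Model I with $W=\V$ and $M=(1+\varepsilon/2)n_0$, so that $K=(1+\varepsilon/2)^R\mu$. The intensity is admissible because $\mu=o(q^{r(R-1)})$. As $r\ge R+1$, we have
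\begin{align*}
M\ge q^{r/R-1}\ge q^{r/(R(R+1))}.
\end{align*}
Hence $M/(r\ln q)\to\infty$ and $q^{R-r}\to0$. By Proposition \ref{prop5_tail}, for each $u\ne0$,
\begin{align*}
\Pr(X(u)\le\mu)\le\exp\left(-c'\min\{\mu,M\}\right)=o(q^{-r}),
\end{align*}
where $c'>0$ depends only on $R$ and $\varepsilon$. Each $u$-simplex in $B$ gives its own representation of $u$. So $B$ $\mu$-covers all vectors with probability $1-o(1)$. By Markov's inequality, $\#B\le(1+\varepsilon)n_0$ with probability bounded away from zero.
\end{proof}

The next lemma uses subspaces over a subfield, as do the constructions for $\mu=1$ in \cite{DGMP,Denaux}.

\begin{lem}\label{lem7_subfield}
If $r$ is constant, $\mu=O(\ln q)$, and $q^{r/R}$ is an integer, then the sequence is good.
\end{lem}
\begin{proof}
Put $k=r-R$ and $g=\gcd(r,R)$. Then $q=Q^{R/g}$ for a prime power $Q$, and $Q\to\infty$. Write $\V=\F_q^R\oplus\F_q^k$. Fix $0<\delta<1/2$, and let $m$ be the least integer with $(1-2\delta)\binom mR\ge\mu$. Then $m\to\infty$ and $m=O(\ln q)$. Choose $e_1,\ldots,e_m\in\F_q^R$ on a normal rational curve, so that any $R$ of them are independent. Let $\varphi_1,\ldots,\varphi_m\colon\F_Q^{k/g}\to\F_q^k$ be independent, uniformly random $\F_Q$-linear maps, and put
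\begin{align*}
S=\{\langle(e_i,\varphi_i(x))\rangle:1\le i\le m,\ x\in\F_Q^{k/g}\}.
\end{align*}
We have $\#S\le mq^{k/R}=\left((1-2\delta)^{-1/R}+o(1)\right)n_0$.

Fix a nonzero $u\in\F_q^R$. For an $R$-subset $I$ of $\{1,\ldots,m\}$, write $u=\sum_{i\in I}c_ie_i$. Call $I$ \emph{degenerate} if some $c_i$ is zero. Call it \emph{singular} if it is not degenerate and the map
\begin{align}\label{eq7_map}
(x_i)_{i\in I}\longmapsto\sum_{i\in I}c_i\varphi_i(x_i)
\end{align}
is not onto $\F_q^k$. Every other set $I$ gives a representation of each vector $(u,y)$, $y\in\F_q^k$, and distinct sets give distinct representations.

\textbf{(1) Degenerate sets.} Pick $R-1$ of the $e_i$ at random, one at a time. Suppose that $u$ is not in the span of the first $j-1$ of them. The span of $u$ and these vectors has dimension $j<R$, so it contains at most one further $e_i$. Hence $u$ enters the span at step $j$ with probability at most $1/(m-R)$. Thus the proportion of degenerate sets is at most $R^2/(m-R)$, which is eventually less than $\delta$.

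\textbf{(2) Singular sets.} For a nondegenerate $I$, the map \eqref{eq7_map} is a uniformly random linear map between two spaces of dimension $Rk/g$ over $\F_Q$. So $I$ is singular with probability at most $\sum_{i\ge1}Q^{-i}\le2/Q$. These events are independent for pairwise disjoint sets. Let $\sigma$ be the proportion of singular sets and let $s=\lfloor m/R\rfloor$. As in Hoeffding's treatment of $U$-statistics \cite{Hoeffding}, $s\sigma$ is the average number of singular members in a family of $s$ pairwise disjoint $R$-subsets. By convexity,
\begin{align*}
\E\,Q^{s\sigma}\le\left(1+Q\cdot\frac2Q\right)^s=3^s.
\end{align*}
Therefore $\Pr(\sigma\ge\delta)\le(3Q^{-\delta})^s$. This is eventually less than $q^{-R}$, since $s\to\infty$, $Q\to\infty$, and $q\le Q^R$.

Consequently the maps $\varphi_i$ can be chosen so that $S$ $\mu$-covers all $(u,y)$ with $u\ne0$. The remaining vectors lie in a subspace of dimension $Rt\le r-1$, where $t=\lceil k/R\rceil$. By Lemma \ref{lem4_last} with $W=\{0\}$, they are $\mu$-covered by $O(\mu q^{t-1})$ further points. As $t-1\le(k-1)/R$ and $\mu=O(\ln q)$, this number is $o(n_0)$. It remains to take $\delta$ small.
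\end{proof}

\begin{proof}[Proof of Theorem \ref{th3_asympt}]
We first show that the sequence is good. It is enough to find a good subsequence of every subsequence. So we may assume that one of the following cases occurs.

\textbf{(1)} $\mu/(r\ln q)\to\infty$. Then Lemma \ref{lem7_large} applies.

\textbf{(2)} $\mu=O(r\ln q)$ and $r\to\infty$. For fixed $\varepsilon$, the number $a$ of Theorem \ref{th3_finite} is $O(\ln r)$, so that theorem eventually applies. Here $L$ is constant and $\Phi(\mu,L)/\mu\to1$. By \eqref{eq3_finite}, the sequence is good.

\textbf{(3)} $\mu=O(\ln q)$ and $r$ is constant. Then $q\to\infty$ and (c) fails. Under (b) we use Lemma \ref{lem7_subfield}. Under (a) we eventually have $a=1$, and Theorem \ref{th3_finite} applies as in case (2).

For any $n=O(n_0)$, by \eqref{eq4_ball},
\begin{align*}
V_q(n,R-1)=O\left((\mu q^r)^{(R-1)/R}\right)=o(q^r).
\end{align*}
So Lemma \ref{lem4_code}(i) gives $\ell_\mu(R,r,q)\le(1+o(1))n_0$. Now let $C$ be an $(R,\mu)$-MCF code of length $n=\ell_\mu(R,r,q)$. By \eqref{eq4_gamma},
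\begin{align*}
1\le\gamma_\mu(C)\le(1+o(1))\left(\frac n{n_0}\right)^R\le1+o(1).
\end{align*}
This proves both \eqref{eq3_asympt} and $\gamma_\mu(C)\to1$.
\end{proof}

\begin{rmk}
Some cases are not settled here. In Lemma \ref{lem6_patch} a single column carries a whole quotient of dimension greater than $R$, and this is why $r$ must be of order at least $R^2$. We do not prove \eqref{eq3_asympt} when $r<3R(R+1)$, $q^{r/R}$ is not an integer, and $\mu=O(\ln q)$. This case includes multiple saturating sets in planes of prime order. For $\mu=1$ and fixed $r$, we do not know whether the covering density can tend to $1$ as $q\to\infty$. Finally, our codes are not explicit, and we guarantee only $d\ge3$, whereas the code of the twisted cubic has $d=5$.
\end{rmk}

\end{document}
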